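\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}[1]{\langle #1\rangle}

\begin{document}

\title{Integro-differential Zakai equation with random coefficients and
common jumps: a sharp theory in H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schauder estimates and unique solvability in $L_p(\Omega)$-valued H\"older
spaces are proved for stochastic integro-differential equations of order
$\alpha\in(0,2]$ driven by Wiener and Poisson noise. The coefficients may be
random and depend on the space variable, the L\'evy measures may be singular,
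and the jump noise may shift the solution. The parabolicity condition depends
on $p$. For nonrandom time-independent coefficients it is necessary as well as
sufficient. The regularity required of the free term in the jump noise is also
shown to be optimal.
\end{abstract}

\section{Introduction}

Let $(\Omega,\mathcal F,\mathbf P)$ be a complete probability space whose
filtration $\mathbb F=(\mathcal F_t)$ satisfies the usual conditions. It
carries a sequence $W=(W^k)$ of independent $\mathbb F$-Wiener processes and a
compensated $\mathbb F$-Poisson measure $q(dt,dv)$ with intensity $\Pi(dv)dt$,
where $(U,\mathcal U,\Pi)$ is a $\sigma$-finite measure space. The subject of
this paper is the equation of order $\alpha\in(0,2]$
\begin{equation}\label{eq}
\left\{\begin{array}{l}
du=(Au-\lambda u+f)\,dt+(Mu+h)\,dW_t+\displaystyle\int_U(Nu+g)\,q(dt,dv),\\[2mm]
u(0,x)=u_0(x),
\end{array}\right.
\end{equation}
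in $H=[0,T]\times\R^d$. Here $\lambda\ge0$ and, with summation over repeated
indices,
\begin{align}
Au(x)&=\int_V\big[u(x+\gamma)-u(x)-\chi(v)(\gamma,\nabla u(x))\big]\,m\,\pi(dv)
\notag\\
&\qquad+\tfrac12B^{ij}\partial^2_{ij}u(x)+(b,\nabla u(x))+c_Au(x),\label{A}\\
Mu(x)&=\sigma^i\partial_iu(x)+c_Mu(x),\notag\\
Nu(x,v)&=\rho\,[u(x+\eta)-u(x)]+c_Nu(x).\label{N}
\end{align}
The measure space $(V,\mathcal V,\pi)$ is $\sigma$-finite, and $\chi$ is a
truncation function specified in Section 2. The jump amplitudes $\gamma,\eta$
are $\R^d$-valued functions of $(t,x,v)$. The real coefficients $m,\rho,c_N$
depend on $(t,\omega,x,v)$, and the remaining coefficients on $(t,\omega,x)$.

Equations of this type describe the unnormalized filtering density when the
observation has jumps. Suppose that an observed jump $v\in\R^d$ has intensity
$\varrho(X_{t-},v)\Pi(dv)$ and displaces the signal $X$ by $v$. Then the jump
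term of the Zakai equation is, formally,
\[
\int\big[\varrho(x-v,v)u(t-,x-v)-u(t-,x)\big]\,q(dt,dv).
\]
This corresponds to $\eta=-v$, $\rho=\varrho(x-v,v)$ and $c_N=\rho-1$. The
coefficients become random as soon as the model depends on past observations.

For second order equations driven by Wiener processes, solvability in
$L_p(\Omega)$-valued H\"older spaces goes back to Rozovskii \cite{Ro} and
Mikulevi\v cius \cite{Mi}. Du and Liu \cite{DL} allowed random leading
coefficients and gradient noise; see \cite{Du} for the Dirichlet problem. A
nonlocal drift with Wiener noise was treated in \cite{MP09}. For jump noise,
Mikulevi\v cius and Pragarauskas \cite[Theorem 3]{MP} solved the model problem.
There $M=N=0$, $h=0$, $u_0=0$, and $A$ is a nonrandom stable operator that does
not depend on $x$ and whose angular density has $[d/2]+1$ derivatives. Wei,
Duan and Lv \cite{WDL} considered $A=\frac12\Delta+(b,\nabla)$, again with
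additive noise. Leahy and Mikulevi\v cius \cite{LM} constructed classical
solutions of equations with shifts in the noise. Their equations may degenerate,
so the gain of $\alpha$ derivatives is not at issue there. Much more is known in
Sobolev spaces, see \cite{MPLp,MPh,GW}. In particular, \cite{MPLp} covers random
$x$-independent coefficients with $\eta=v$ and $\rho=1$. For deterministic
equations with singular L\'evy measures see \cite{HWW,FR,LZ}.

We extend the theorem of \cite{MP} from the model problem to the full equation
\eqref{eq}, and we determine the conditions under which it holds.
\begin{itemize}
\item The coefficients may be random and $x$-dependent, and the H\"older
exponent $\beta$ of $f$ is any positive number. The L\'evy measure needs no
density, symmetry or homogeneity, and $m$ may change sign.
\item The jump noise may be of principal order. No smallness of $N$ is assumed
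beyond parabolicity, and $x\mapsto x+\eta$ need not be invertible.
\item Parabolicity is one explicit inequality for the symbols, which in general
depends on $p$. For nonrandom time-independent coefficients it is equivalent to
the Schauder estimate.
\item As an $L_2(\Pi)$-valued function, $g$ needs $\beta+\alpha/2$ derivatives
instead of the $\beta+\alpha(1-1/p)$ assumed in \cite{MP}. The resulting
condition on $g$ is necessary when $g$ is nonrandom and time-independent.
\end{itemize}
To our knowledge, no Schauder estimate was previously available for equations
with jump noise and random leading coefficients, or with jump noise of
principal order.

Several ideas in the proof come from earlier work. Dyadic decomposition is the
method of \cite{MP09,MP}, and the two exponents for $g$ are those of the Sobolev
theory \cite{MPLp}. The use of energy estimates in $L_p(\Omega;L_2)$ in place of
a fundamental solution, which is not adapted when the coefficients are random,
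follows \cite{DL}. For Wiener noise, $p$-dependent parabolicity conditions were
found in \cite{BV,DLZ,WD,GHV}. The main additional step here is to localize the
$j$th dyadic block to cubes whose side is a large fixed multiple of $2^{-j}$.
The nonlocal errors are then small, and the energy estimate reduces, without
loss, to an inequality for the symbols.

Section 2 contains the notation and the statements. Moment estimates and
estimates of the operators $A,M,N$ are collected in Section 3, and the theorems
are proved in Section 4. The Appendix deals with versions of stochastic
integrals.

\section{Notation and main results}

\subsection{Notation}

We fix $\alpha\in(0,2]$, $\beta>0$, $p\in[2,\infty)$ and put
\[
s=\alpha+\beta,\qquad s_r=s-\frac{\alpha}{r}.
\]
Thus $s_1=\beta$, $s_2=\beta+\alpha/2$ and $s_p=\beta+\alpha(1-1/p)$. The
integer part of $\kappa$ is $[\kappa]$, and $e_\xi(x)=e^{i(\xi,x)}$.

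The letter $E$ stands for $\R$, for the space $Y$ of square summable sequences,
or for $L_r(U)=L_r(U,\mathcal U,\Pi)$ with $r=2,p$. For an $E$-valued random
variable, $|X|_{E,p}=(\E|X|_E^p)^{1/p}$. We omit $E$ from the notation when it
is $\R$ or is clear from the context.

A \emph{field} is a function of $(t,\omega,x)$, and of $v$ if $E=L_r(U)$, that
is jointly measurable for the progressive $\sigma$-algebra in $(t,\omega)$.
Fields that agree a.s.\ for each $(t,x)$ are identified. Let $B_p(E)$ be the
Banach space of fields such that $x\mapsto u(t,x)\in L_p(\Omega;E)$ is
continuous for each $t$ and
\[
\|u\|=\sup_{(t,x)\in H}|u(t,x)|_{E,p}<\infty .
\]
Derivatives in $x$ are taken in the sense of $L_p(\Omega;E)$.

Fix a radial Schwartz function $\varphi_0$ whose Fourier transform
$\hat\varphi_0$ is nonnegative, equals $1$ for $|\xi|\le1$ and vanishes for
$|\xi|\ge2$. For $j\ge1$ let
$\hat\varphi_j(\xi)=\hat\varphi_0(2^{-j}\xi)-\hat\varphi_0(2^{1-j}\xi)$. Put
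$\Delta_ju=\varphi_j*u$ for $j\ge0$. For $\kappa>0$, the Banach space
$C^\kappa_p(E)$ consists of all $u\in B_p(E)$ with
\[
\|u\|_{\kappa}=\|u\|_{\kappa;E}=\sup_{j\ge0}2^{j\kappa}\|\Delta_ju\|<\infty .
\]
For noninteger $\kappa$ this is the H\"older space of $L_p(\Omega;E)$-valued
functions, uniformly in $t$. For integer $\kappa$ it is the Zygmund space. The
spaces $C_p^{\alpha,\beta}(H)$ and $C^{\alpha,\beta}_{r,p}(H\times U)$ of
\cite{MP} are $C_p^{\alpha+\beta}$ and $C^{\alpha+\beta}_p(L_r(U))$, see
\cite[Lemma 10]{MP}. For a coefficient $a$, bounded and continuous in $x$, we
use the norm
\[
\cn{a}_{\kappa}=\cn{a}_{\kappa;E}
=\sup_{j,t,\omega,x}2^{j\kappa}|\Delta_ja(t,\omega,x)|_E .
\]

The \emph{spectrum} of a function of $x$ is the support of its Fourier
transform. If $\phi$ has spectrum in $\{|\xi|\le2^{k+2}\}$, then
$\partial^\nu\phi$ is the convolution of $\phi$ with a nonrandom kernel of
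$L_1$-norm at most $C2^{k|\nu|}$. This gives Bernstein's inequality
$\|\partial^\nu\phi\|\le C2^{k|\nu|}\|\phi\|$.

To treat the terms of \eqref{eq} together, we let $(\cL,f_\cL,E,r)$ run over
the four cases
\begin{equation}\label{cases}
(A,f,\R,1),\quad(M,h,Y,2),\quad(N,g,L_2(U),2),\quad(N,g,L_p(U),p).
\end{equation}
The sum over these cases is written $\sum_\cL$. For a triple
$F=(F_A,F_M,F_N)$ let
\[
S_t(F)=\int_0^tF_A\,d\tau+\int_0^tF_M\,dW_\tau+\int_0^t\!\!\int_UF_N\,q(d\tau,dv).
\]
A progressively measurable integrand is always replaced by a predictable one
equal to it almost everywhere. For this reason we need not distinguish $u(t)$
from $u(t-)$ in \eqref{eq}.

Unless stated otherwise, $C$ and $c$ are positive constants depending only on
$\alpha,\beta,p,d$ and on the numbers $K,\mu$ introduced below.

\subsection{Main results}

All coefficients are jointly measurable and predictable in $(t,\omega)$. The
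functions $\sigma^i,c_M$ take values in $Y$. We suppose that $B=0$ and
$\sigma=0$ if $\alpha<2$, and that $b=0$ if $\alpha<1$. The assumptions are as
follows.

\medskip
\textbf{A1.} The functions $\gamma,\eta$ are nonrandom. There is a measurable
function $\ell$ on the disjoint union of $U$ and $V$, with $0\le\ell\le1$, such
that
\[
\int_V1\wedge\frac{\ell^2}{\eps^2}\,d\pi+\int_U1\wedge\frac{\ell^2}{\eps^2}\,d\Pi
\le K\eps^{-\alpha},\qquad0<\eps\le1 .
\]
We have $|\gamma|\le K\ell$ and $|\eta|\le K\ell$ wherever $\ell<1$. For all
$v$, the following derivatives are continuous in $x$ and satisfy
\[
|\partial_x^\nu\gamma|\le K\ell\quad(1\le|\nu|\le[\beta]+1),\qquad
|\partial_x^\nu\eta|\le K\ell\quad(1\le|\nu|\le[s_p]+1).
\]
The truncation in \eqref{A} is $\chi=1_{\alpha\ge1}1_{\ell<1}$.

\medskip
\textbf{A2.} The following norms are at most $K$, for all $v$ and for $r=2,p$:
\begin{gather*}
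\cn{m(\cdot,v)}_\beta,\quad\cn{B}_\beta,\quad\cn{b}_\beta,\quad\cn{c_A}_\beta,\\
\cn{\sigma^i}_{s_2;Y},\quad\cn{c_M}_{s_2;Y},\quad
\cn{\rho(\cdot,v)}_{s_p},\quad\cn{c_N}_{s_r;L_r(U)} .
\end{gather*}
If $\alpha=1$, then also
$\cn{\int_{\eps\le\ell<1}m\gamma\,d\pi}_\beta\le K$ for $0<\eps<1$.

\medskip
Let $\cL^z$ be the operator obtained from $\cL$ by deleting the term $c_\cL u$
and freezing all coefficients, including $\gamma$ and $\eta$, at $z\in\R^d$.
Then $\cL^ze_\xi=\psi_\cL e_\xi$, where the symbols
$\psi_\cL=\psi_\cL(t,\omega,z,\xi)$ satisfy
\begin{gather*}
-\operatorname{Re}\psi_A=\tfrac12(B\xi,\xi)+\int_V[1-\cos(\xi,\gamma)]\,m\,d\pi,\\
\psi_M=i\sigma^l\xi_l,\qquad\psi_N=\rho\,(e^{i(\xi,\eta)}-1).
\end{gather*}
Define
\begin{equation}\label{Lambda}
\Lambda_p=-\operatorname{Re}\psi_A-\frac12|\psi_M|_Y^2
-\frac1p\int_U\big(|1+\psi_N|^p-1-p\operatorname{Re}\psi_N\big)\,d\Pi .
\end{equation}

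\textbf{A3.} There is $\mu>0$ such that
$\Lambda_p(t,\omega,z,\xi)\ge\mu|\xi|^\alpha$ for all $t,\omega,z$ and all
$|\xi|\ge1/\mu$.

\begin{remark}
For $\alpha<2$, Assumption A1 holds with $\gamma=\eta=v$ and $\ell=|v|\wedge1$
whenever $\pi$ and $\Pi$ are dominated by $\alpha$-stable L\'evy measures. Their
spectral measures are arbitrary and may be purely atomic. If $\rho=1$, the last
term of \eqref{Lambda} equals $-\int_U[1-\cos(\xi,\eta)]\,d\Pi$. In that case A3
does not depend on $p$. For $\alpha<2$ it then follows from the pointwise
inequality between kernels assumed in \cite{MPLp}.
\end{remark}

Let $u\in C_p^s$, and take a noninteger $s'\in(\alpha,s)$ close to $\alpha$. By
Taylor's formula, the square brackets in \eqref{A} and \eqref{N} are bounded in
$L_p(\Omega)$ by $C\ell^{s'\wedge2}\|u\|_{s'}$ and $C\ell^{s'\wedge1}\|u\|_{s'}$,
respectively. By A1 (see \eqref{dyadic} below), Minkowski's inequality and
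dominated convergence, $\cL$ is bounded from $C_p^{s'}$ to $B_p(E)$. In
particular, $\cL u=\sum_k\cL\Delta_ku$ in $B_p(E)$.

\begin{definition}
Let $f_\cL\in B_p(E)$ in the four cases \eqref{cases}. A field $u\in C^s_p$ is a
\emph{solution} of \eqref{eq} if, for each $(t,x)\in H$, almost surely
\[
u(t,x)=u_0(x)-\lambda\int_0^tu(\tau,x)\,d\tau+S_t(Au+f,Mu+h,Nu+g)(x).
\]
\end{definition}

\begin{theorem}\label{main}
Let $\alpha\in(0,2]$, $\beta>0$, $p\ge2$, and let \textbf{A1}--\textbf{A3} hold.
Suppose that $u_0\in C^s_p$ is independent of $t$ and
$\mathcal F_0$-measurable, and that
\[
f\in C_p^\beta,\qquad h\in C_p^{s_2}(Y),\qquad
g\in C_p^{s_2}(L_2(U))\cap C_p^{s_p}(L_p(U)).
\]
Put
\[
D=\|u_0\|_s+\|f\|_\beta+\|h\|_{s_2;Y}+\sum_{r=2,p}\|g\|_{s_r;L_r(U)} .
\]
Then for each $\lambda\ge0$ equation \eqref{eq} has exactly one solution
$u\in C_p^{\alpha+\beta}$. With $C=C(\alpha,\beta,p,d,K,\mu,T)$, it satisfies:

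\textup{(i)} $\|u\|_{\alpha+\beta}\le CD$;

\textup{(ii)} if $u_0=0$, then
$\|u\|_{s_p}\le C\big(T\wedge\frac1\lambda\big)^{1/p}D$;

\textup{(iii)} if $u_0=0$, then
$\|u(t',\cdot)-u(t,\cdot)\|_{s_p}\le C(t'-t)^{1/p}D$ for $0\le t\le t'\le T$.
\end{theorem}

The second theorem shows that A3 and the condition on $g$ are sharp.

\begin{theorem}\label{sharp}
Let \textbf{A1} and \textbf{A2} hold, and fix $T>0$ and $\lambda\ge0$.

\textup{(a)} Suppose that the coefficients do not depend on $(t,\omega)$.
Suppose also that there is $C_0$ such that $\|u\|_s\le C_0D$ for every solution
$u\in C^s_p$ with $u_0=0$ and $f,h,g$ as in Theorem \ref{main}. Then
\textbf{A3} holds.

\textup{(b)} Suppose that $g\in B_p(L_2(U))\cap B_p(L_p(U))$ does not depend on
$(t,\omega)$, and that \eqref{eq} with $u_0=0$, $f=0$, $h=0$ has a solution
$u\in C^s_p$. Then
\[
\sum_{r=2,p}\|g\|_{s_r;L_r(U)}\le C(\alpha,\beta,p,d,K,T,\lambda)\,\|u\|_s .
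\]
\end{theorem}

\begin{remark}
Theorem 3 of \cite{MP} is contained in Theorem \ref{main}. Take $M=N=0$, with
$\ell=0$ and $\eta=0$ on $U$. For $\alpha<2$ take $\pi(dv)=|v|^{-d-\alpha}dv$,
$\gamma=v$ and $\ell=|v|\wedge1$ on $V=\R^d\setminus\{0\}$. For $\alpha>1$ the
compensation of the large jumps is included in $b$. When $p>2$ we have
$s_2<s_p$, so the assumption on $g$ is weaker even for the model problem.

Estimate (ii) of \cite{MP} has the $C^\beta_p$-norm on both sides. To obtain it,
note that for $x$-independent coefficients $\Delta_ju$ solves \eqref{eq} with
free terms $\Delta_jf_\cL$. Since $s_r\le s_p$, our (ii) gives
$\|\Delta_ju\|\le C(T\wedge\frac1\lambda)^{1/p}\sum_\cL\|\Delta_jf_\cL\|$.

For $\alpha=2$ and no jumps, (i) is the spatial part of the estimate of
\cite{DL}. A first order drift with $\alpha<1$, studied for deterministic
equations in \cite{LZ}, is not considered here.
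\end{remark}

\begin{remark}
The dependence on $p$ already occurs for scalar equations with constant real
coefficients. Let $\alpha<2$, $\pi=\Pi=|v|^{-d-\alpha}dv$, $\gamma=\eta=v$,
$\rho=2$, and let $m$ be a constant. With $y=1-\cos(\xi,v)$ we have
$|1+\psi_N|^2=1+4y$. By scaling and rotation invariance,
\[
\Lambda_p=\int\Big[(m-2)y-\frac{(1+4y)^{p/2}-1}{p}\Big]\frac{dv}{|v|^{d+\alpha}}
=c(\alpha,d)(m-m_p)|\xi|^\alpha .
\]
Here $m_2=4$, and $m_p$ increases strictly to infinity with $p$. By Theorems
\ref{main} and \ref{sharp}, estimate (i) holds if and only if $m>m_p$.
\end{remark}

\begin{remark}
The requirement that the amplitudes be nonrandom cannot simply be dropped. Take
disjoint $\Omega_n\in\mathcal F_0$ with $\mathbf P(\Omega_n)=2^{-n}$, a unit
vector $y$, and a smooth $\phi$ supported in $\{|x|<1/2\}$ with $\phi(0)=1$. The
field $u=\sum_n2^{n/p}1_{\Omega_n}\phi(\cdot-ny)$ belongs to every $C_p^\kappa$.
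However, $\E|u(\eta)|^p=\infty$ if $\eta=ny$ on $\Omega_n$.
\end{remark}

\section{Auxiliary results}

From now on A1 and A2 are in force. For $k\ge0$ write $\ell_k=2^k\ell$. By A1,
the set $\{\ell\ge\eps\}$ has $(\pi+\Pi)$-measure at most $K\eps^{-\alpha}$.
Summing over the dyadic level sets of $\ell$, and using A1 directly when $a=2$,
we find
\begin{equation}\label{dyadic}
\begin{aligned}
\int_{\ell_k<1}\ell_k^a\,d(\pi+\Pi)&\le C_a2^{k\alpha}
&&\text{if }a>\alpha\text{ or }a=2,\\
\int_{\ell_k\ge1}\ell_k^a\,d(\pi+\Pi)&\le C_a2^{k\alpha}
&&\text{if }0\le a<\alpha .
\end{aligned}
\end{equation}

\subsection{Moment estimates}

\begin{lemma}\label{kunita}
For $\lambda\ge0$, $0\le t\le t'\le T$ and progressively measurable $F_\cL$,
\[
\Big|\int_t^{t'}e^{-\lambda(t'-\tau)}dS_\tau(F)\Big|_p\le C(p)\sum_\cL
\Big(\int_t^{t'}e^{-r\lambda(t'-\tau)}|F_\cL(\tau)|^r_{E,p}\,d\tau\Big)^{1/r},
\]
provided that the right-hand side is finite.
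\end{lemma}

\begin{proof}
Kunita's inequality (see \cite[Lemma 5]{MP}) states that
\[
\E\Big|\int_0^T\!\!\int_UG\,q(d\tau,dv)\Big|^p\le
C(p)\sum_{r=2,p}\E\Big(\int_0^T|G(\tau)|^r_{L_r(U)}d\tau\Big)^{p/r}.
\]
Use it for the Poisson integral, and the Burkholder--Davis--Gundy inequality for
the Wiener integral. Then apply Minkowski's inequality in $L_{p/r}(\Omega)$ to
each term.
\end{proof}

For a Banach space $X$ of functions on $\R^d$, let $E(X)$ denote $X$, $l^2(X)$
or $L_r(U;X)$ when $E$ is $\R$, $Y$ or $L_r(U)$, respectively. Let $\cH$ be the
real space $L_2(\R^d)$, and let $\cH_j$ be its subspace of functions with
spectrum in
\[
\Gamma_j=\{\xi:2^{j-2}\le|\xi|\le2^{j+2}\}.
\]
On $\cH_j$ the operators $\cL^z$ are Fourier multipliers with bounded symbols.
The next lemma is the source of the condition A3.

\begin{lemma}\label{energy}
Let \textbf{A3} hold, and let $z\in\R^d$ and $j\ge0$ with $2^{j-2}\ge1/\mu$.
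Let $w$ be an adapted c\`adl\`ag $\cH_j$-valued process such that
\[
dw=-\lambda w\,dt+dS_t(A^zw+F_A,M^zw+F_M,N^zw+F_N).
\]
Then
\[
\sup_{t\le T}|w(t)|_{\cH,p}\le|w(0)|_{\cH,p}
+C\sum_\cL2^{-j\alpha/r}\sup_{t\le T}|F_\cL(t)|_{E(\cH),p},
\]
where $C$ does not depend on $j,z,\lambda,T$.
\end{lemma}

\begin{proof}
In this proof $|\cdot|$ and $(\cdot,\cdot)$ also denote the norm and the inner
product of $\cH$. We may assume that the right-hand side is finite. Put
$\kappa=2^{j\alpha}$ and
\begin{gather*}
\Theta=\sum_\cL\kappa^{-1/r}|F_\cL|_{E(\cH)},\\
\Phi(w,y)=|w+y|^p-|w|^p-p|w|^{p-2}(w,y).
\end{gather*}
The second derivative of $|\cdot|^p$ is uniformly continuous on bounded sets, so
It\^o's formula in Hilbert space \cite[\S27]{Me} applies. It shows that
$|w(t)|^p-|w(0)|^p-\int_0^tQ\,d\tau$ is a local martingale, where
\begin{align*}
Q&=p|w|^{p-2}(w,A^zw-\lambda w+F_A)+\frac p2|w|^{p-2}|M^zw+F_M|^2_{l^2(\cH)}\\
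&\quad+\frac{p(p-2)}2|w|^{p-4}|(w,M^zw+F_M)|_Y^2+\int_U\Phi(w,N^zw+F_N)\,d\Pi .
\end{align*}
The third term is understood to be zero when $w=0$.

Let $Q_0$ be the same expression with $F=0$ and $\lambda=0$. For $w\ne0$, let
$P_w$ be the probability measure on $\Gamma_j$ with density proportional to
$|\hat w|^2$. We have $(w,M^zw)=0$. By Plancherel's theorem and Jensen's
inequality,
\begin{align*}
\Phi(w,N^zw)&=|w|^p\Big[\Big(\int|1+\psi_N|^2dP_w\Big)^{p/2}-1
-p\int\operatorname{Re}\psi_N\,dP_w\Big]\\
&\le|w|^p\int\big(|1+\psi_N|^p-1-p\operatorname{Re}\psi_N\big)\,dP_w .
\end{align*}
Applying Plancherel's theorem to the other terms too, we obtain
\begin{equation}\label{Q0}
Q_0\le-p|w|^p\int\Lambda_p\,dP_w\le-4^{-\alpha}p\mu\kappa|w|^p .
\end{equation}

We now compare $Q$ with $Q_0$. On $\Gamma_j$ we have
$|\psi_M|_Y\le C\kappa^{1/2}$ and $|\psi_N|\le C(1\wedge\ell_j)$. Hence, by A1,
\[
|N^zw(\cdot,v)|\le C|w|,\qquad
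|M^zw|_{l^2(\cH)}+|N^zw|_{L_2(U;\cH)}\le C\kappa^{1/2}|w| .
\]
The gradient of $\Phi(w,y)$ in $y$ has norm at most
$p(p-1)(|w|+|y|)^{p-2}|y|$. Therefore, if $|y|\le C|w|$,
\[
|\Phi(w,y+y')-\Phi(w,y)|\le
C\big(|w|^{p-2}|y||y'|+|w|^{p-2}|y'|^2+|y'|^p\big).
\]
To see this, consider the cases $|y'|\le|w|$ and $|y'|>|w|$ separately. Take
$y=N^zw$ and $y'=F_N$, integrate over $U$, and use the Cauchy--Schwarz
inequality. Together with the terms containing $F_A$ and $F_M$, this gives
\[
Q\le Q_0+C\kappa\big(|w|^{p-1}\Theta+|w|^{p-2}\Theta^2+\Theta^p\big).
\]
By \eqref{Q0} and Young's inequality, $Q\le-c\kappa|w|^p+C\kappa\Theta^p$. Apply
the product rule to $e^{c\kappa t}|w(t)|^p$, stop the local martingale, and use
Fatou's lemma. The result is
\[
\E|w(t)|^p\le e^{-c\kappa t}\E|w(0)|^p
+C\kappa\int_0^te^{-c\kappa(t-\tau)}\E\Theta(\tau)^p\,d\tau ,
\]
which implies the assertion.
\end{proof}

\subsection{The operators in stochastic H\"older spaces}

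The estimates in the rest of this section hold for each fixed $t$, and we
suppress $t$ in the notation.

\begin{lemma}\label{product}
Let $\kappa>0$ and let $n\ge1$ be an integer. Let $a$ be an $E$-valued
coefficient, and let $F$ be a real field whose derivatives up to order $n$
belong to $B_p$. Then, with $C=C(\kappa,n,d)$,
\[
\|\Delta_j(aF)\|\le C\cn{a}_\kappa
\Big(2^{-j\kappa}\|F\|+2^{-jn}\max_{|\nu|=n}\|\partial^\nu F\|\Big).
\]
\end{lemma}

\begin{proof}
Since $|a|_E\le C\cn a_\kappa$, we may assume that $j\ge4$. Let
$P=\Delta_0+\dots+\Delta_{j-4}$. The product $Pa\cdot PF$ has spectrum in
$\{|\xi|\le2^{j-2}\}$, so
\[
\Delta_j(aF)=\Delta_j\big[(a-Pa)F+Pa\cdot(F-PF)\big].
\]
Here $|a-Pa|_E\le C2^{-j\kappa}\cn a_\kappa$ and $|Pa|_E\le C\cn a_\kappa$. The
kernel of $P$ has integral one, and its moments of positive order vanish. Thus
Taylor's formula gives
$\|F-PF\|\le C2^{-jn}\max_{|\nu|=n}\|\partial^\nu F\|$.
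\end{proof}

We next write the frozen operators in a form adapted to the frequency $2^k$. Put
\begin{align*}
J\phi(z,x,v)&=\phi(x+\gamma(z,v))-\phi(x)-1_{\ell_k<1}(\gamma(z,v),\nabla\phi(x)),\\
I\phi(z,x,v)&=\phi(x+\eta(z,v))-\phi(x),\\
b_k&=b+\int_V(1_{\ell_k<1}-\chi)\,m\gamma\,d\pi .
\end{align*}
Then $N^z\phi=\rho(z,v)I\phi(z,\cdot,v)$ and
\begin{equation}\label{rep}
A^z\phi=\int_Vm(z,v)J\phi(z,\cdot,v)\,\pi(dv)+(b_k(z),\nabla\phi)
+\tfrac12B^{ij}(z)\partial^2_{ij}\phi .
\end{equation}
Lemma \ref{product}, applied for each $\omega$, gives
$\cn{m\gamma}_\beta\le C\ell$ wherever $\ell<1$. It follows that
\begin{equation}\label{bk}
\cn{b_k}_\beta\le C2^{k(\alpha-1)} .
\end{equation}
Indeed, use the first line of \eqref{dyadic} with $a=1$ if $\alpha<1$, the
second line with $a=1$ if $\alpha>1$, and A2 if $\alpha=1$.

Fix $\theta=\frac12\min(\beta,\alpha/p)$. For $a=1,2$ let $\varpi_a=\ell_k^a$
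where $\ell_k<1$, and $\varpi_a=\ell_k^\theta$ where $\ell_k\ge1$. By
\eqref{dyadic},
\begin{equation}\label{weights}
\int_V\varpi_2\,d\pi\le C2^{k\alpha},\qquad
\Big(\int_U\varpi_1^r\,d\Pi\Big)^{1/r}\le C2^{k\alpha/r},\quad r=2,p.
\end{equation}
The operator $N$ will be estimated for each $v$ separately. Such estimates are
then integrated by Minkowski's inequality
\begin{equation}\label{mink}
|G|_{L_r(U;X),p}\le\Big(\int_U|G(v)|_{X,p}^r\,\Pi(dv)\Big)^{1/r},\qquad r\le p .
\end{equation}

\begin{lemma}\label{band}
Let $k\ge0$, and let $\phi\in B_p$ have spectrum in $\{|\xi|\le2^{k+2}\}$. In
each of the cases \eqref{cases}, with $n=[s_r]+1$, the following estimates hold
for all $x,z\in\R^d$ and $j\ge0$:

\textup{(i)} $\|\cL^z\phi\|+\|\cL\phi\|\le C2^{k\alpha/r}\|\phi\|$;

\textup{(ii)} $|\cL\phi(x)-\cL^z\phi(x)|_{E,p}\le
C(|x-z|^\theta+2^{-k\theta})2^{k\alpha/r}\|\phi\|$;

\textup{(iii)} $\|\Delta_j\cL\phi\|\le
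C(2^{-js_r}+2^{(k-j)n})2^{k\alpha/r}\|\phi\|$.
\end{lemma}

\begin{proof}
Normalize $\|\phi\|=1$. Where $\ell_k<1$, we have
\begin{equation}\label{taylor}
J\phi=\int_0^1(1-\tau)\gamma^i\gamma^l\partial_{il}^2\phi(x+\tau\gamma)\,d\tau,
\qquad I\phi=\int_0^1(\eta,\nabla\phi(x+\tau\eta))\,d\tau .
\end{equation}

(i) The shifts are nonrandom. So \eqref{taylor} and Bernstein's inequality give
$|J\phi|_p\le C\varpi_2$ and $|I\phi|_p\le C\varpi_1$ where $\ell_k<1$. Where
$\ell_k\ge1$ these bounds are trivial. The integral terms are now controlled by
\eqref{weights} and \eqref{mink}. The differential terms are controlled by
\eqref{bk} and Bernstein's inequality, because $B$ and $\sigma$ occur only for
$\alpha=2$. Finally,
\begin{equation}\label{diag}
\cL\phi(x)=\cL^x\phi(x)+c_\cL(x)\phi(x).
\end{equation}

(ii) The last term of \eqref{diag} has norm at most
$C\le C2^{-k\theta}2^{k\alpha/r}$. It remains to compare $\cL^x$ with $\cL^z$.
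By (i) we may assume that $\delta=|x-z|\le1$. The values of $m,\rho,B,\sigma$ at
$x$ and at $z$ differ by at most $C\delta^\theta$. Those of $b_k$ differ by at
most $C\delta^\theta2^{k(\alpha-1)}$. Moreover,
\[
|I\phi(x,x,v)-I\phi(z,x,v)|_p\le C\min(1,\delta\ell_k)\le C\delta^\theta\varpi_1 .
\]
The same bound holds for $J$ where $\ell_k\ge1$, and there $\varpi_1=\varpi_2$.
Where $\ell_k<1$, the derivative
\[
\partial_{z_i}J\phi=\big(\partial_{z_i}\gamma,\nabla\phi(x+\gamma)-\nabla\phi(x)\big)
\]
has norm at most $C\ell_k^2$. Thus
$|J\phi(x,x,v)-J\phi(z,x,v)|_p\le C\delta^\theta\varpi_2$ for all $v$. We
conclude as in (i).

(iii) For $|\nu|\le n$, the chain rule, A1 and Bernstein's inequality give
\[
|\partial_x^\nu[J\phi(x,x,v)]|_p\le C2^{k|\nu|}\varpi_2,\qquad
|\partial_x^\nu[I\phi(x,x,v)]|_p\le C2^{k|\nu|}\varpi_1 ,
\]
for $\cL=A$ and $\cL=N$ respectively. Where $\ell_k<1$, this follows by
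differentiating \eqref{taylor}, since the amplitudes and their derivatives are
$O(\ell)$. Where $\ell_k\ge1$, we differentiate the definitions and use only the
boundedness of the derivatives of the amplitudes. Apply Lemma \ref{product} with
$\kappa=s_r$ to $mJ\phi$ and to $\rho I\phi$ for each $v$, and integrate using
\eqref{weights} and \eqref{mink}. The same lemma applies directly to the terms
with the coefficients $b_k,B,\sigma,c_\cL$.
\end{proof}

\begin{lemma}\label{freeze}
Let $u\in C_p^s$. In each of the cases \eqref{cases}:

\textup{(i)} $\|\cL u\|_{s_r;E}\le C\|u\|_s$;

\textup{(ii)} for every $\eps>0$ there is $C_\eps$ such that, for all $j,x,z$,
\[
2^{js_r}|\Delta_j\cL u(x)-\cL^z\Delta_ju(x)|_{E,p}\le
\big[\eps+C_\eps(|x-z|^\theta+2^{-j\theta})\big]\|u\|_s+C_\eps\|u\| .
\]
\end{lemma}

\begin{proof}
Put $\phi_k=\Delta_ku$ and $a_k=2^{k\alpha/r}\|\phi_k\|$. Then
$a_k\le2^{-ks_r}\|u\|_s$ and $a_k\le C2^{k\alpha/r}\|u\|$. Let $l\ge1$ be an
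integer. We use Lemma \ref{band}(i) for $k>j+l$, and Lemma \ref{band}(iii) for
$k<j-l$. This gives
\begin{align}
2^{js_r}\sum_{|k-j|>l}\|\Delta_j\cL\phi_k\|
&\le C\big(2^{-ls_r}+2^{-l(n-s_r)}\big)\|u\|_s+C\sum_{k\ge0}a_k\notag\\
&\le C\big(2^{-ls_r}+2^{-l(n-s_r)}\big)\|u\|_s+C_l\|u\|.\label{far}
\end{align}
In the last step the sum of the $a_k$ was split at $k=l$. Assertion (i) follows
from \eqref{far} with $l=1$ and from Lemma \ref{band}(i) for $|k-j|\le1$.

The operator $\cL^z$ commutes with convolutions, and
$\Delta_ju=\sum_{|k-j|\le l}\Delta_j\phi_k$. Therefore
\[
\Delta_j\cL u-\cL^z\Delta_ju=\sum_{|k-j|>l}\Delta_j\cL\phi_k
+\sum_{|k-j|\le l}\varphi_j*(\cL\phi_k-\cL^z\phi_k).
\]
We have $\int|y|^\theta|\varphi_j(y)|\,dy\le C2^{-j\theta}$. So, by Lemma
\ref{band}(ii), the norm of the second sum at $x$ is at most
$C_l(|x-z|^\theta+2^{-j\theta})2^{-js_r}\|u\|_s$. Since $0<s_r<n$, we obtain
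(ii) by taking $l$ large in \eqref{far}.
\end{proof}

\subsection{Commutation with a slowly varying function}

\begin{lemma}\label{cutoff}
Let $X$ be $L_2(\R^d)$ or $L_\infty(\R^d)$, and let $2^{-k}\le R\le1$. Let
$\zeta$ be a nonrandom Schwartz function, and let $\phi\in B_p$ have compact
spectrum. Suppose that
\begin{equation}\label{hyp}
|\partial^\nu\zeta(\cdot+y)\,\partial^{\nu'}\phi(\cdot+y')|_{X,p}
\le QR^{-|\nu|}2^{k|\nu'|}
\end{equation}
for all $y,y'\in\R^d$ and $|\nu|+|\nu'|\le2$. Then, for every $z$ and in each of
the cases \eqref{cases},
\[
|\cL^z(\zeta\phi)-\zeta\cL^z\phi|_{E(X),p}\le CQ\,(2^kR)^{-\theta}\,2^{k\alpha/r}.
\]
\end{lemma}

\begin{proof}
Let $\delta=(2^kR)^{-1}\le1$, and let $y$ stand for $\eta(z,v)$ or
$\gamma(z,v)$. For $I$, and for $J$ where $\ell_k\ge1$, the commutator with
$\zeta$ is $[\zeta(\cdot+y)-\zeta]\phi(\cdot+y)$. By \eqref{hyp}, its norm in
$L_p(\Omega;X)$ is at most
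\[
CQ\min(1,|y|/R)\le CQ\min(1,\delta\ell_k)\le CQ\delta^\theta\varpi_1 .
\]
The first inequality holds also where $\ell=1$, because then
$\delta\ell_k=1/R\ge1$. For $J$ where $\ell_k<1$, the commutator is
\[
\big[\zeta(\cdot+y)-\zeta-(y,\nabla\zeta)\big]\phi(\cdot+y)
+(y,\nabla\zeta)\big[\phi(\cdot+y)-\phi\big].
\]
By Taylor's formula and \eqref{hyp}, its norm is at most
$CQ(\delta^2+\delta)\ell_k^2\le CQ\delta\varpi_2$. Multiply these bounds by the
bounds for $m$ and $\rho$, and integrate using \eqref{weights} and \eqref{mink}.

The term with $b_k$ in \eqref{rep} contributes at most
$CQ2^{k(\alpha-1)}R^{-1}=CQ\delta2^{k\alpha}$. For $\alpha=2$, the terms with
$B$ and $\sigma$ contribute at most $CQ\delta2^{2k}$ and $CQ\delta2^k$.
\end{proof}

\section{Proof of main results}

We fix a real Schwartz function $\zeta^0$ with spectrum in the unit ball and
with $\zeta^0\ge1$ on $[0,1]^d$. For example, take
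$\zeta^0(x)=2\varphi_0(\eps x)/\varphi_0(0)$ with $\eps$ small.

\subsection{A priori estimate}

\begin{lemma}\label{apriori}
Under the assumptions of Theorem \ref{main}, every solution $u\in C_p^s$ of
\eqref{eq} satisfies $\|u\|_s\le CD$, where $C=C(\alpha,\beta,p,d,K,\mu,T)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Local norms.} Let $\delta\in(0,1/4]$ be a number to be chosen
later. Let $j\ge1$ be so large that $2^{j-2}\ge1/\mu$ and
$R:=2^{-j}/\delta\le1$. Put $\phi=\Delta_ju$ and
\[
X_j=\sup_{t,z}R^{-d/2}|\phi(t)|_{L_2(z+[0,R]^d),p}.
\]
By Minkowski's inequality, $X_j\le\|\phi\|<\infty$. Since $\partial^{\nu'}\phi$
is a convolution of $\phi$ with a kernel of $L_1$-norm at most $C2^{j|\nu'|}$,
the same supremum for $\partial^{\nu'}\phi$ is at most $C2^{j|\nu'|}X_j$.

For $z\in\R^d$ let
\[
\zeta(x)=R^{-d/2}\zeta^0\Big(\frac{x-z}R\Big),\qquad w^z=\zeta\phi .
\]
Tile $\R^d$ by cubes of side $R$. The suprema of $|\partial^\nu\zeta(\cdot+y)|$
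over these cubes have sum at most $CR^{-d/2-|\nu|}$. By the triangle inequality,
\eqref{hyp} therefore holds with $X=\cH$, $k=j$ and $Q=CX_j$. In addition,
$\zeta\ge R^{-d/2}$ on $z+[0,R]^d$. Hence
\begin{equation}\label{equiv}
X_j\le\sup_{t,z}|w^z(t)|_{\cH,p}\le CX_j .
\end{equation}
The spectrum of $\zeta$ lies in $\{|\xi|\le2^{j-2}\}$, so $w^z(t)\in\cH_j$
almost surely. Fourier inversion and the Cauchy--Schwarz inequality give
$|w^z(t,z)|\le C2^{jd/2}|w^z(t)|_\cH$. As $\zeta(z)\ge R^{-d/2}$, we get
\begin{equation}\label{back}
\|\Delta_ju\|\le C\delta^{-d/2}X_j .
\end{equation}
None of the constants in this step depends on $\delta$.

\emph{Step 2. The localized equation.} Apply $\Delta_j$ to \eqref{eq} and
multiply by $\zeta$. By Lemma \ref{versions} in the Appendix, $w^z$ has a
c\`adl\`ag $\cH_j$-valued version. It satisfies the equation of Lemma
\ref{energy} with
\[
F_\cL=\zeta\Delta_jf_\cL+\zeta\big(\Delta_j\cL u-\cL^z\phi\big)
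+\big(\zeta\cL^z\phi-\cL^z(\zeta\phi)\big).
\]
For the first two terms we use Minkowski's inequality in the form
\[
|\zeta G|_{E(\cH),p}\le\Big(\int\zeta(x)^2|G(x)|^2_{E,p}\,dx\Big)^{1/2}.
\]
It is valid because the exponents of integration over $\Omega$ and $U$ are at
least $2$. We combine it with Lemma \ref{freeze}(ii), noting that
$|\zeta|_\cH=C$, that $\int\zeta^2|x-z|^{2\theta}dx=CR^{2\theta}$, and that
$2^{-j}\le R$. For the third term we use Lemma \ref{cutoff}. Since
$s_r+\alpha/r=s$, we obtain
\[
|w^z(0)|_{\cH,p}+\sum_\cL2^{-j\alpha/r}\sup_t|F_\cL(t)|_{E(\cH),p}
\le C\delta^\theta X_j+C2^{-js}D_j,
\]
where
\[
D_j=D+(\eps+C_\eps R^\theta)\|u\|_s+C_\eps\|u\| .
\]
Lemma \ref{energy} and \eqref{equiv} now yield
\[
X_j\le C_1\delta^\theta X_j+C_12^{-js}D_j ,
\]
with $C_1$ independent of $\delta,\eps,j,\lambda,T$.

\emph{Step 3. Choice of the parameters.} First fix $\delta$ so that
$C_1\delta^\theta\le1/2$. Then $X_j\le2C_12^{-js}D_j$, and \eqref{back} gives
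\[
2^{js}\|\Delta_ju\|\le C_2\big[D+(\eps+C_\eps\delta^{-\theta}2^{-j\theta})\|u\|_s
+C_\eps\|u\|\big].
\]
Next fix $\eps=1/(4C_2)$. Finally choose $j_0$ so that every $j\ge j_0$ meets
the requirements of Step 1 and satisfies
$C_2C_\eps\delta^{-\theta}2^{-j\theta}\le1/4$. For $j<j_0$ we have
$2^{js}\|\Delta_ju\|\le C\|u\|$. Take the supremum over $j$ and use
$\|u\|_s<\infty$. This gives
\begin{equation}\label{almost}
\|u\|_s\le C(D+\|u\|),
\end{equation}
with $C$ independent of $\lambda$ and $T$.

\emph{Step 4. The lower order term.} For $t\le t'$ and each $x$, integration by
parts gives
\begin{equation}\label{duhamel}
u(t')=e^{-\lambda(t'-t)}u(t)
+\int_t^{t'}e^{-\lambda(t'-\tau)}dS_\tau(Au+f,Mu+h,Nu+g).
\end{equation}
Let $y(t)$ be the norm $\|u\|_s$ computed on $[0,t]\times\R^d$. It is a bounded
nondecreasing function. Apply \eqref{almost} on $[0,t]$. Estimate the last term
there by \eqref{duhamel} with initial time $0$, Lemmas \ref{kunita} and
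\ref{freeze}(i), and H\"older's inequality. We get
\[
y(t)^p\le CD^p+C\int_0^ty(\tau)^p\,d\tau ,
\]
where $C$ now depends also on $T$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In this subsection the constants may depend on $T$. Uniqueness and estimate (i)
follow from Lemma \ref{apriori}.

\emph{Existence for a model equation.} For $\alpha=2$ let $A_0=\frac12\Delta$.
For $\alpha<2$ let $A_0$ be the integral term of \eqref{A} with $m=1$,
$\gamma=v$, $\ell=|v|\wedge1$ and $\pi(dv)=|v|^{-d-\alpha}dv$. The symbol of
$A_0$ is $-c_0|\xi|^\alpha$ with $c_0>0$, and the triple $(A_0,0,0)$ satisfies
A1--A3.

Let $\mathbb B_j$ be the closed subspace of $B_p$ consisting of the fields with
spectrum in $\operatorname{supp}\hat\varphi_j$. The operator $A_0$ commutes with
convolutions. By Lemma \ref{band}(i), it maps $\mathbb B_j$ boundedly into
itself, with a bound that holds for each $t$. By Lemma \ref{versions},
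$\Delta_j[u_0+S(f,h,g)]\in\mathbb B_j$. Hence successive approximations give a
solution $u^{(j)}\in\mathbb B_j\subset C^s_p$ of the Volterra equation
\[
u^{(j)}(t)=\Delta_j[u_0+S_t(f,h,g)]+\int_0^t(A_0-\lambda)u^{(j)}(\tau)\,d\tau .
\]
This is the model equation with data $\Delta_ju_0$ and $\Delta_jf_\cL$. We have
$\Delta_ku^{(j)}=0$ for $|k-j|>2$, so Lemma \ref{apriori} gives
\[
\|u^{(j)}\|\le C2^{-js}\|u^{(j)}\|_s\le C2^{-js}D .
\]
Thus $u=\sum_ju^{(j)}$ belongs to $C_p^s$, and the series converges in
$C_p^{s'}$ for every $s'<s$. In particular $\sum_jA_0u^{(j)}=A_0u$ in $B_p$.
Summing the equations, we see that $u$ solves \eqref{eq} for the triple
$(A_0,0,0)$.

\emph{Existence in the general case.} For $\vartheta\in[0,1]$ consider the
triple
\[
\big(\vartheta A+(1-\vartheta)A_0,\ \vartheta M,\ \vartheta N\big).
\]
It has the form \eqref{A}--\eqref{N}, with $V$ replaced by the disjoint union of
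$V$ and $\R^d\setminus\{0\}$ if $\alpha<2$. It satisfies A1 and A2 uniformly in
$\vartheta$. The function $y\mapsto|1+y|^p-1-p\operatorname{Re}y$ is convex on
the complex plane and vanishes at $0$. Therefore the function \eqref{Lambda} for
this triple is at least $\vartheta\Lambda_p+(1-\vartheta)c_0|\xi|^\alpha$. So A3
and Lemma \ref{apriori} also hold uniformly in $\vartheta$.

Suppose that the equation with parameter $\vartheta$ is solvable for all data.
Given $\tilde u\in C_p^s$, let $u$ be its solution with initial value $u_0$ and
free terms
\[
f+\eps(A-A_0)\tilde u,\qquad h+\eps M\tilde u,\qquad g+\eps N\tilde u .
\]
By Lemmas \ref{freeze}(i) and \ref{apriori}, the map $\tilde u\mapsto u$ is a
contraction of $C_p^s$ for $0\le\eps\le\eps_0$, where $\eps_0>0$ does not depend
on $\vartheta$. Its fixed point solves the equation with parameter
$\vartheta+\eps$. Starting from $\vartheta=0$, we reach $\vartheta=1$ in
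finitely many steps.

\emph{Estimates \textup{(ii)} and \textup{(iii)}.} Let $u_0=0$. Denote by
$G(t,t')$ the integral in \eqref{duhamel}, and put
$a=2^{j\alpha}\big((t'-t)\wedge\frac1\lambda\big)$. By (i) and Lemma
\ref{freeze}(i),
\[
\|\Delta_j(\cL u+f_\cL)\|\le C2^{j\alpha/r}2^{-js}D .
\]
So Lemma \ref{kunita} gives
$\|\Delta_jG(t,t')\|\le C(a+a^{1/2}+a^{1/p})2^{-js}D$. On the other hand,
\eqref{duhamel} and (i) give $\|\Delta_jG(t,t')\|\le C2^{-js}D$. Using the first
bound for $a\le1$ and the second for $a>1$, we get
\[
\|G(t,t')\|_{s_p}\le C\Big((t'-t)\wedge\frac1\lambda\Big)^{1/p}D .
\]
Since $u(t')=G(0,t')$, this proves (ii). To prove (iii), write
\[
u(t')-u(t)=(e^{-\lambda(t'-t)}-1)u(t)+G(t,t').
\]
The first term is estimated by (ii) and the inequality
$1-e^{-\lambda(t'-t)}\le(\lambda(t'-t))^{1/p}$. \qed

\subsection{Proof of Theorem \ref{sharp}}

Here the constants may depend on $T$, $\lambda$ and $C_0$.

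(a) We test the estimate on a wave packet. Let $z\in\R^d$, $k\ge2$ and
$2^k\le|\xi|<2^{k+1}$. Put
\[
R=2^{-k/2},\qquad\zeta(x)=\zeta^0\Big(\frac{x-z}R\Big),\qquad
\phi=\zeta e_\xi,\qquad\Xi_\cL=\cL\phi-\psi_\cL(z,\xi)\phi .
\]
The linear estimates above extend to complex functions by taking real and
imaginary parts. The spectrum of $\phi$ lies between the spheres of radii
$2^{k-1}$ and $2^{k+2}$, and $1\le\|\phi\|\le C$. Hence
\begin{equation}\label{packet}
\|\phi\|_s\ge c2^{ks},\qquad\|\phi\|_\beta\le C2^{k\beta}.
\end{equation}

We claim that
\begin{equation}\label{residual}
\sum_\cL\|\Xi_\cL\|_{s_r;E}\le\eps_k2^{ks},
\end{equation}
where $\eps_k\to0$ and $\eps_k$ does not depend on $z$ or $\xi$. To prove this,
write
\[
\Xi_\cL(x)=(\cL\phi-\cL^x\phi)(x)+\big(\cL^x(\zeta e_\xi)-\zeta\cL^xe_\xi\big)(x)
+\zeta(x)(\cL^xe_\xi-\cL^ze_\xi)(x).
\]
The first and third terms are estimated by Lemma \ref{band}(ii) and the bound
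$|\zeta(x)||x-z|^\theta\le CR^\theta$. The second term is estimated by Lemma
\ref{cutoff} with $X=L_\infty$ and $Q=C$. This gives
$\|\Xi_\cL\|\le C2^{-k\theta/2}2^{k\alpha/r}$. Let $l\ge4$. We use this bound
for the blocks with $j\le k+l$. For $j>k+l$ we have
$\Delta_j\Xi_\cL=\Delta_j\cL\phi$, and Lemma \ref{band}(iii) applies. Thus
\[
2^{-ks}\|\Xi_\cL\|_{s_r;E}\le
C\big(2^{ls_r-k\theta/2}+2^{-ks_r}+2^{-l(n-s_r)}\big).
\]
Letting first $k\to\infty$ and then $l\to\infty$, we obtain \eqref{residual}.

With the symbols evaluated at $(z,\xi)$, let $Z$ be the complex process defined
by
\[
dZ_t=Z_{t-}\Big[(\psi_A-\lambda)\,dt+\psi_M\,dW_t+\int_U\psi_N\,q(dt,dv)\Big],
\qquad Z_0=1 .
\]
Since $\psi_N$ is bounded and belongs to $L_2(U)$, all moments of
$\sup_{t\le T}|Z_t|$ are finite. Since $\psi_M$ is purely imaginary, It\^o's
formula for $|Z_t|^p$ gives
\[
|Z_t|_p=e^{-at},\qquad a=\Lambda_p(z,\xi)+\lambda .
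\]
The field $u=tZ_t\phi$ solves \eqref{eq} with $u_0=0$ and
\[
f=Z_t\phi-tZ_t\Xi_A,\qquad h=-tZ_t\Xi_M,\qquad g=-tZ_t\Xi_N .
\]
Apply the assumed estimate to the real and imaginary parts of $u$. By
\eqref{packet} and \eqref{residual},
\[
2^{ks}\sup_{t\le T}te^{-at}\le C2^{k\beta}\sup_{t\le T}e^{-at}
+C\eps_k2^{ks}\sup_{t\le T}te^{-at}.
\]
For large $k$ the last term is absorbed, and
\begin{equation}\label{test}
2^{k\alpha}\sup_{t\le T}te^{-at}\le C\sup_{t\le T}e^{-at}.
\end{equation}
If $a\le1/T$, then $\sup_{t\le T}e^{-at}\le e^{1-aT}$. Taking $t=T$ on the left
of \eqref{test}, we get $2^{k\alpha}T\le Ce$, which is false for large $k$. So
$a>1/T$ for large $k$, and the choice $t=1/a$ gives $2^{k\alpha}\le Ce\,a$. We
have shown that $\Lambda_p(z,\xi)\ge c|\xi|^\alpha-\lambda$ for all large
$|\xi|$, uniformly in $z$. This implies A3.

(b) Fix $j$ and $x$, and put $t=T2^{-j\alpha}$. Consider the martingale
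\[
X_\tau=\int_0^\tau\!\!\int_U\Delta_jg(x,v)\,q(d\tau',dv).
\]
By the equation,
\[
X_t=\Delta_ju(t,x)+\lambda\int_0^t\Delta_ju(\tau,x)\,d\tau
-S_t(\Delta_jAu,\Delta_jMu,\Delta_jNu)(x).
\]
Lemmas \ref{kunita} and \ref{freeze}(i) give
\[
|X_t|_p\le C\Big(2^{-js}+\sum_\cL t^{1/r}2^{-js_r}\Big)\|u\|_s\le C2^{-js}\|u\|_s .
\]
By the It\^o isometry, $t|\Delta_jg(x)|^2_{L_2(U)}=\E X_t^2\le|X_t|_p^2$. By the
Burkholder--Davis--Gundy and Doob inequalities,
\[
t|\Delta_jg(x)|^p_{L_p(U)}=\E\sum_{\tau\le t}|X_\tau-X_{\tau-}|^p
\le\E[X]_t^{p/2}\le C|X_t|_p^p ,
\]
where $[X]$ is the quadratic variation. Hence, for $r=2,p$,
\[
|\Delta_jg(x)|_{L_r(U)}\le Ct^{-1/r}2^{-js}\|u\|_s\le C2^{-js_r}\|u\|_s .
\]
Taking the supremum over $x$ and $j$ completes the proof. \qed

\section{Appendix}

Here we justify the operations performed on equation \eqref{eq}. If $u\in B_p$,
then for each $t$ the integral $\int|u(t,x)|(1+|x|)^{-d-1}dx$ is finite almost
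surely. So $\Delta_ju$ may be computed for each $\omega$, and set equal to zero
where this integral diverges. The result is smooth in $x$, has polynomially
bounded derivatives, and has spectrum in $\operatorname{supp}\hat\varphi_j$. By
Fubini's theorem it agrees with the convolution taken in $L_p(\Omega)$.

\begin{lemma}\label{versions}
Let $F_\cL\in B_p(E)$ in the four cases \eqref{cases}.

\textup{(a)} The integrals $S_t(F)(x)$ have a version in $B_p$, and
$\Delta_jS(F)=S(\Delta_jF)$.

\textup{(b)} Let $\zeta$ be a real Schwartz function. Then for each $t$, almost
surely, $\zeta S_t(F)$ coincides with the c\`adl\`ag $\cH$-valued integral
$S_t(\zeta F)$.
\end{lemma}

\begin{proof}
Stochastic integrals whose integrands depend measurably on a parameter have
jointly measurable optional versions (see \cite[Theorem 5.44]{Ja} and the
Appendix of \cite{MP}). Such a version of $S_t(F)(x)$ is bounded in
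$L_p(\Omega)$ by Lemma \ref{kunita}. It is continuous in $x$ by the same lemma
and dominated convergence.

For fixed $t$, the map $S_t$ is bounded and linear from the Hilbert space of
square integrable progressive triples into $L_2(\Omega)$. The function
$x\mapsto F(\cdot,x)$ is bounded and continuous with values in that Hilbert
space. Bounded linear maps commute with Bochner integrals. Therefore, for every
$\phi\in L_1(\R^d)$, almost surely
\[
\int\phi(x)S_t(F)(x)\,dx=S_t\Big(\int\phi(x)F(\cdot,x)\,dx\Big).
\]
Taking for $\phi$ the translates of $\varphi_j$, we get (a). The integrands
$\zeta F_\cL$ are square integrable with values in $\cH$, so $S_t(\zeta F)$ is
well defined and c\`adl\`ag. Taking $\phi=\zeta\phi_n$, where $(\phi_n)$ is an
orthonormal basis of $\cH$, we get (b).
\end{proof}

\end{document}
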